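# Transport of magnetically sensitive atoms beyond the axial speed limit with a precessing beam

Claude

*Autonomous unpublished manuscript*

Transport of magnetic atoms in a single focused beam is slow because the cloud is long. Along the beam the optical force is weak, and a strong magnetic gradient would push the ends of the cloud onto Fano-Feshbach resonances. We show theoretically that both limits can be exceeded at the same laser power and waist. The beam precesses on a narrow cone, and a rotating gradient accelerates the cloud perpendicular to the beam. An explicit bound on the energy of each atom is proved for classical collisionless motion in the full three-dimensional potential. For thulium in a 26 W beam, it guarantees that 95% of a 40 µK cloud travels 38 cm in 1.04 s without leaving a 0.3 G field window. A wider cone carries 98% of a 22.5 µK cloud in 0.59 s, which is below the speed limit for a fixed beam axis.

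Lanthanide atoms combine long-range dipolar forces with scattering lengths that can be tuned at low field [1], and they can now be imaged site by site [2]. The optical access needed for such imaging is often obtained by carrying the cloud into a separate cell. This has been done with magnetic traps [3] and with the moving focus of an optical dipole trap (ODT) [4–7]. Running lattices are much faster [8,9], covering 38 cm in 29 ms with two counter-propagating beams of about 82 W each [9]. Crossing two beams stiffens the axial confinement [10]. Moving a beam sideways exploits its radial confinement [11], but requires access along the side of the path.

For magnetic atoms, the field must also stay high enough to preserve the polarization and must avoid a dense set of resonances [12]. Kumpilov *et al.* [13] held the field at 3.8 G with synchronized coils and balanced the magnetic force by offsetting the focus. They transported 85% of a thulium cloud over 38 cm with a single 26 W beam. The transport took 20 axial periods, which their trap parameters put at 2.5 s. Shaped focus trajectories can shorten this time [14,15], but they still rely on the axial optical force. A uniform force that cancels the inertial force gives excitation-free transport in any trap [16,17], and a magnetic gradient can supply it [15]. The resonance-free window, however, restricts that gradient severely.

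This paper presents a method that passes these limits with one beam and the same window. It uses the compensating force of Refs. [16,17], but keeps it perpendicular to the beam, where the cloud is about 200 times thinner. The mechanics is that of a bead on an inclined rotating wire: the transverse part of the force averages out over a turn, while the part along the transport line accumulates. To our knowledge, this has not been proposed for atom transport. No experiment or simulation is reported.

The atoms are treated as independent classical particles of mass $m$ whose moments $\mu$ follow the field adiabatically. Their potential energy is $U-\mu|\mathbf B|+mgZ$, where $Z$ is the height and

$$U=-\frac{U_0}{q}\exp\left(-\frac{2\rho^2}{w^2q}\right),\qquad q=1+\frac{x^2}{x_R^2}.\tag{1}$$

Here $x$ and $\boldsymbol\rho$ are measured from the focus, along and across the beam. The field must remain within $B_0\pm\Delta B/2$. Following Ref. [13], the numerical examples use $U_0/k_B=430$ µK, $w=37$ µm, $x_R=4.042$ mm, $B_0=3.8$ G, $\Delta B=0.3$ G and the distance $L=38$ cm. For $^{169}$Tm in $|F=4,m_F=-4\rangle$, $\mu=3.99\mu_B$. Thus $U_0/m=2.116\cdot10^{-2}$ m²/s² and $\mu\Delta B/m=3.957\cdot10^{-3}$ m²/s².

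For $0<c\le1/e$, let $D_c$ be the region $U\le-cU_0$. In it, $\rho^2\le(w^2q/2)\ln(1/cq)$, and maximizing over $q$ gives

$$|x|\le x_c=x_R\sqrt{1/c-1},\qquad \rho\le\rho_c=\frac{w}{\sqrt{2ec}}.\tag{2}$$

Moreover, $\rho^2|U|\le U_0w^2/2e$ everywhere. Any atom with $mv^2/2+U\le0$ therefore satisfies

$$\rho|\mathbf v|\le j=w\sqrt{U_0/em}.\tag{3}$$

There are two limits on the duration $T$. Both follow because motion from rest to rest requires an acceleration of magnitude at least $4L/T^2$ at some moment. Consider a cloud of length $\ell$ and diameter $d$ in a gradient of $|\mathbf B|$ that is uniform across it. The window limits the gradient to $\Delta B/\ell$ along the beam and to $\Delta B/d$ across it.

First, the axial force from Eq. (1) never exceeds $3\sqrt3U_0/8x_R$. With a fixed horizontal axis, every focus trajectory, however optimized, thus needs

$$T\ge T_{\rm ax}=2\sqrt{mL}\left(\frac{3\sqrt3\,U_0}{8x_R}+\frac{\mu\Delta B}{\ell}\right)^{-1/2}\tag{4}$$

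just to move the center of mass.

Second, suppose that the gradient supplies the whole compensating force, and that the beam stays within an angle $\theta_0$ of the transport line. Projecting the force on that line gives

$$T\ge T_{\rm comp}(\theta_0)=2\sqrt{\frac{mL}{\mu\Delta B}}\left(\frac1\ell+\frac{\sin\theta_0}{d}\right)^{-1/2}.\tag{5}$$

Since $d\ll\ell$, a tilt of a few degrees lowers this bound severalfold. A constant tilt cannot exploit this, because it would throw the cloud sideways. Precession solves that problem.

Let $\mathbf e_X$ point along the transport line and $\mathbf e_Z$ upward. The motion occupies $-T/2\le t\le T/2$ and consists of $K\ge4$ turns of period $\tau=T/K=2\pi/\Omega$. Define $\mathbf u=\pm(0,\cos\Omega t,\sin\Omega t)$, with the sign fixed below, and the beam frame

$$\mathbf e_1=\mathbf e_X\cos\theta+\mathbf u\sin\theta,\qquad \mathbf e_2=\mathbf u\cos\theta-\mathbf e_X\sin\theta,\qquad \mathbf e_3=\mathbf e_X\times\mathbf u.\tag{6}$$

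The beam points along $\mathbf e_1$. The cone opens during the first half-turn and closes during the last one. With $t'=T/2-|t|$, set $\theta=\theta_0\sin^2(\Omega t'/2)$ for $t'\le\tau/2$, and $\theta=\theta_0$ in between.

The focus $\mathbf R(t)$ starts at rest and obeys

$$\ddot{\mathbf R}=A\sigma(t)\,(\mathbf e_X\tan\theta-\mathbf u)-g\,u_Z\tan\theta\,\mathbf e_X.\tag{7}$$

The function $\sigma$ is odd and vanishes outside the transport. On $-T/2<t<0$ it equals 1/4 during the first and last half-turns, 3/4 during the two half-turns adjacent to these, and 1 in between. It thus changes by four triples of steps $\pm(1/4,1/2,1/4)$, with the steps of a triple spaced by $\tau/2$. This pattern is borrowed from input shaping [18].

The force per unit mass needed to carry the cloud and support it against gravity is $\mathbf f=\ddot{\mathbf R}+g\mathbf e_Z$. Its components in the frame (6) are

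$$f_1=0,\qquad f_2=\frac{\pm g\sin\Omega t-A\sigma}{\cos\theta},\qquad f_3=\pm g\cos\Omega t.\tag{8}$$

It is exactly perpendicular to the beam. Write $\boldsymbol\rho=y\mathbf e_2+z\mathbf e_3$, $\zeta=y+iz$ and $\gamma=(m/\mu)(f_2+if_3)$. The total field near the cloud is chosen to be

$$B_1=0,\qquad B_2-iB_3=e^{i\chi(t)}\,(B_0+\bar\gamma\zeta).\tag{9}$$

This is a bias field plus a quadrupole. By the Cauchy–Riemann equations it has zero divergence and curl, and it does not vary along the beam. The phase $\chi$ does not affect $|\mathbf B|$. It can be used to keep the bias fixed relative to the laser polarization, so that the small tensor light shift is not modulated.

**Theorem.** Let $\theta_0\le0.2$, $\Delta B\le0.08B_0$, and

$$A+g\le\frac{\mu\Delta B\cos\theta_0}{2m\rho_c}.\tag{10}$$

(i) The focus stays within $1.6A/\Omega^2$ of the transport line and ends on it at rest. For one of the two signs of $\mathbf u$, it advances by at least

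$$\frac{AT^2\tan\theta_0}{4}\left(1-\frac5{2K}\right).\tag{11}$$

(ii) Let $E$ be the initial kinetic plus optical energy of an atom, and put

$$\begin{aligned}\delta={}&\tfrac12m\theta_0^2\Omega^2x_c^2+8.5\,m\theta_0\Omega^2x_c\rho_c+(1+6.5\theta_0)\,m\Omega j\\&+2m\Omega^2\rho_c^2+\frac{\mu\Delta B^2}{7B_0}\left(1+\frac{4A+2\pi Kg}{A+g}\right).\end{aligned}\tag{12}$$

If $E\le-cU_0-\delta$, the atom remains in the moving region $D_c$, and the field at the atom remains within $B_0\pm\Delta B/2$, throughout the transport. Its final energy is at most $E+\delta+m\Omega j$.

*Proof of (i).* Represent the transverse position by $R_Y+iR_Z$. A step $\Delta\sigma$ at time $t_k$ contributes to it, for $t>t_k$,

$$\pm\frac{A\Delta\sigma}{\Omega^2}\left[e^{i\Omega t}-e^{i\Omega t_k}\bigl(1+i\Omega(t-t_k)\bigr)\right].$$

The first terms add up to $\pm(A/\Omega^2)\sigma e^{i\Omega t}$. The second terms cancel over a completed triple, because the weights $c_k=(1/4,1/2,1/4)$ satisfy $\sum(-1)^kc_k=\sum(-1)^kkc_k=0$. The transverse motion therefore ends at rest on the line. During a triple, $|\sigma|\le3/4$, and the second terms have the same total modulus as that of the nearer outer step alone. The excursion is thus at most $(3+\sqrt{1+\pi^2})A/4\Omega^2<1.6A/\Omega^2$.

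The axial acceleration $\ddot R_X=(A\sigma-gu_Z)\tan\theta$ is odd in $t$. Hence the final velocity vanishes, and the distance covered is

$$-\int t\ddot R_X\,dt=2A\int_0^{T/2}t|\sigma|\tan\theta\,dt+g\int t\,u_Z\tan\theta\,dt.$$

Choose the sign of $\mathbf u$ so that the last integral is nonnegative, and discard the last half-turn in the first integral. With $k=K/2$, what remains is $A\tau^2\tan\theta_0$ times

$$\tfrac1{16}+\tfrac9{16}+\left[(k-1)^2-1\right]+\tfrac34\left(k-\tfrac34\right)=k^2-\tfrac54k+\tfrac1{16}.$$

This gives Eq. (11).

*Proof of (ii).* Work in the beam frame, where $\mathbf r=x\mathbf e_1+\boldsymbol\rho$ and dots denote derivatives of components. Put $\psi=\bar\gamma\zeta/B_0$ and $\beta=\Delta B/2B_0\le0.04$. Equations (8) and (10) give $|\psi|\le\beta$ in $D_c$. Since $|\mathbf B|=B_0|1+\psi|$, the field is inside the window everywhere in $D_c$. Furthermore,

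$$-\mu|\mathbf B|=-\mu B_0-m\mathbf f\cdot\mathbf r-\mu B_0\varphi,\qquad \varphi=|1+\psi|-1-\operatorname{Re}\psi\ge0.$$

The linear term cancels gravity and the translational inertial force exactly. The equation of motion becomes

$$\dot{\mathbf v}=-\frac{\nabla U}{m}+\nabla C-\dot{\boldsymbol\omega}\times\mathbf r-2\boldsymbol\omega\times\mathbf v+\frac{\mu B_0}{m}\nabla\varphi,\tag{13}$$

where $\boldsymbol\omega=\Omega\mathbf e_X+\dot\theta\mathbf e_3$ and $C=|\boldsymbol\omega\times\mathbf r|^2/2$. With $\omega_1=\Omega\cos\theta$ and $\boldsymbol\kappa=\dot\theta\mathbf e_2+\Omega\sin\theta\,\mathbf e_3$,

$$C=\tfrac12\kappa^2x^2+x\,\omega_1\boldsymbol\kappa\cdot(\mathbf e_1\times\boldsymbol\rho)+\tfrac12\left[\omega_1^2\rho^2+(\boldsymbol\kappa\cdot\boldsymbol\rho)^2\right]\equiv C_1+C_2+C_3.$$

While the cone opens, $\ddot\theta=\Omega^2(\theta_0/2-\theta)$. Therefore $d\kappa^2/dt=2\dot\theta(\ddot\theta+\Omega^2\sin\theta\cos\theta)\ge0$. So $\kappa$ rises monotonically to $\Omega\sin\theta_0$, and later falls monotonically to zero.

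During the two ramps, which together last $2\pi/\Omega$,

$$|\dot{\boldsymbol\kappa}|\le\theta_0\Omega^2/2,\qquad |\ddot{\boldsymbol\kappa}|\le\theta_0\Omega^3/2+\theta_0^3\Omega^3/4.$$

In addition, $\dot{\boldsymbol\kappa}$ has four jumps of size $\theta_0\Omega^2/2$. Denoting total variation by Var, we obtain

$$\operatorname{Var}\boldsymbol\kappa\le\pi\theta_0\Omega,\qquad \operatorname{Var}\dot{\boldsymbol\kappa}\le\left(2+\pi+\tfrac\pi2\theta_0^2\right)\theta_0\Omega^2,\qquad \operatorname{Var}\omega_1\le\theta_0^2\Omega.\tag{14}$$

Let $H=v^2/2+U/m$. Initially the frame only spins about the beam, so Eq. (3) gives

$$H(-T/2)\le E/m+\Omega j+\tfrac12\Omega^2\rho_c^2<-cU_0/m.\tag{15}$$

Suppose that $H\le-cU_0/m$ up to a time $t_1$. Then the atom is in $D_c$, and Eqs. (2) and (3) apply. The change of $H$ equals the work per unit mass of the last four forces in Eq. (13), and the Coriolis force does none.

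A force $\nabla\Phi$ does the work $\Phi(t_1)-\Phi(-T/2)-\int\partial_t\Phi\,dt$, evaluated along the trajectory. If $\Phi=\mathbf a(t)\cdot\mathbf b(\mathbf r)$ and $\mathbf a$ vanishes at both ends of the transport, this work is at most $\sup|\mathbf b|\operatorname{Var}\mathbf a$.

*Centrifugal force.* Because $\kappa^2$ rises once and falls once, $C_1$ contributes at most $\theta_0^2\Omega^2x_c^2/2$. The term $C_2$ contributes at most

$$x_c\rho_c\operatorname{Var}(\omega_1\boldsymbol\kappa)\le(\pi+\theta_0^2)\theta_0\Omega^2x_c\rho_c.$$

Since $\omega^2\le\Omega^2(1+\theta_0^2/4)$, the term $C_3$ contributes at most

$$\Omega^2\rho_c^2\left[\tfrac12+\tfrac18\theta_0^2+(1+\pi)\theta_0^2\right]<0.7\,\Omega^2\rho_c^2.$$

*Euler force.* Its power can be written as

$$-(\dot{\boldsymbol\omega}\times\mathbf r)\cdot\mathbf v=-\frac{d}{dt}(x\dot{\boldsymbol\kappa}\cdot\boldsymbol\rho)+x\ddot{\boldsymbol\kappa}\cdot\boldsymbol\rho+2\dot x\,\dot{\boldsymbol\kappa}\cdot\boldsymbol\rho-\dot\omega_1(\mathbf e_1\times\boldsymbol\rho)\cdot\mathbf v.$$

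Every term now contains the small coordinate $\rho$. The first two terms contribute at most $x_c\rho_c\operatorname{Var}\dot{\boldsymbol\kappa}$. By Eqs. (3) and (14), the last two contribute at most $(2\pi\theta_0+\theta_0^2)\Omega j$.

*Magnetic remainder.* Let $\alpha=\arg(1+\psi)$, so that $1-\cos\alpha\le\sin^2\alpha\le\beta^2$. At fixed position,

$$-\partial_t\varphi=(1-\cos\alpha)\operatorname{Re}\dot\psi-\frac{\operatorname{Im}\psi\,\operatorname{Im}\dot\psi}{|1+\psi|}\le\beta^2|\dot\psi|+\frac{|\psi||\dot\psi|-\operatorname{Re}(\bar\psi\dot\psi)}{2(1-\beta)}.$$

Here we used $-2\operatorname{Im}a\operatorname{Im}b=\operatorname{Re}(ab)-\operatorname{Re}(\bar ab)$. Jumps of $\gamma$ are treated as straight ramps at fixed position.

The right-hand side increases with $\rho$, so it can be evaluated at $\rho_c$. There $\operatorname{Re}(\bar\psi\dot\psi)=p\dot p$, with $p=|\gamma|\rho_c/B_0\le\beta$. Also,

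$$\varphi=\frac{(\operatorname{Im}\psi)^2}{|1+\psi|+1+\operatorname{Re}\psi}\le\frac{p^2}{2(1-\beta)}.$$

With $V=(\rho_c/B_0)\operatorname{Var}\gamma$, the work is therefore at most

$$\frac{\mu B_0}{m}\left[\left(\beta^2+\frac{\beta}{2(1-\beta)}\right)V+\frac{p(-T/2)^2+p(t_1)^2}{4(1-\beta)}\right]\le\frac{\mu B_0}{m}\left(0.561\,\beta V+0.521\,\beta^2\right).$$

Since $\operatorname{Var}\sigma=4$ and $\Omega T=2\pi K$, Eqs. (8) and (10) give

$$V\le\beta\left(\frac{4A+2\pi Kg}{A+g}+\theta_0^2\right).$$

The magnetic work is thus less than the last term of Eq. (12) divided by $m$.

Adding these contributions to Eq. (15) and using $\theta_0\le0.2$ gives

$$H(t_1)\le\frac{E+\delta}{m}-0.8\,\Omega^2\rho_c^2<-\frac{cU_0}{m}.$$

As $H$ is continuous, it can never reach $-cU_0/m$. Returning to the laboratory frame at $t=T/2$ adds at most $\Omega j+\Omega^2\rho_c^2/2$, which gives the final energy bound. ∎

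Table I applies the theorem to two designs. Energies are expressed through $h=1+E/U_0$, and all atoms with $h\le h_0$ are transported. Any excess distance is removed by slightly reducing $\theta_0$, which preserves Eq. (10) and lowers $\delta$. The limits (4) and (5) are evaluated for the region that these same atoms initially occupy.

**Table I.** Two designs for the beam and field window of Ref. [13].

| | Design I | Design II |
|---|---|---|
| **Duration $T$ (s)** | **1.04** | **0.59** |
| $\theta_0$ (rad); $K$ | 0.05; 10 | 0.10; 8 |
| $A$ (m/s²); $\Omega$ (s⁻¹) | 38; 60.4 | 65; 85.2 |
| $c$; $x_c$ (mm); $\rho_c$ (µm) | 0.15; 9.62; 41.0 | $1/e$; 5.30; 26.2 |
| Helix radius $A/\Omega^2$ (mm) | 10.4 | 9.0 |
| Peak gradient (G/cm) | 36 | 57 |
| Distance from Eq. (11) (cm) | 38.6 | 39.0 |
| Five terms of $\delta$ ($10^{-3}U_0$) | 20.0, 28.9, 12.3, 0.6, 36.0 | 48.1, 40.4, 21.7, 0.5, 23.3 |
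| $h_0\le1-c-\delta/U_0$ | 0.75 | 0.49 |
| $\ell$ (mm); $d$ (µm) | 14.0; 63.5 | 7.92; 42.9 |
| $T_{\rm comp}(0)$ (s) | 2.32 | 1.74 |
| $T_{\rm ax}$ (s) | 0.64 | 0.62 |
| $T_{\rm comp}(\theta_0)$ (s) | 0.67 | 0.40 |
| Transported fraction at 22.5 µK | ≥ 99.9% | ≥ 98.8% |
| Transported fraction at 40 µK | ≥ 95% | ≥ 77% |

The transported fractions refer to a Boltzmann distribution at temperature $T_a$, truncated [19] at $h=0.9$. Reference [13] reports 22.5 µK before loading the ODT and also considers 40 µK, so both values are listed.

The anharmonic density of states can be bounded as follows. From Eq. (1), the volume of the region $U\le-(1-h)U_0$ has the derivative $\pi w^2x_R\sqrt h\,b(h)$ with respect to $h$, where

$$b(h)=\tfrac23(1-h)^{-3/2}+\tfrac13(1-h)^{-5/2}.$$

The density of states is consequently the harmonic one, proportional to $h^2$, multiplied by $\langle b(hs)\rangle$. The average is over $0<s<1$ with weight proportional to $\sqrt{s(1-s)}$.

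Convexity gives $b(h)\ge1+11h/6$. Euler's hypergeometric integral gives $\langle(1-hs)^{-3}\rangle=(1-h)^{-3/2}$. Together with Jensen's inequality, these yield

$$1+\tfrac{11}{12}h\le\langle b(hs)\rangle\le M(h)=\tfrac23(1-h)^{-3/4}+\tfrac13(1-h)^{-5/4}.\tag{16}$$

Let $\eta=U_0/k_BT_a$ and $Q_n(x)=e^{-x}\sum_{k<n}x^k/k!$. In units of the harmonic partition function, the atoms with $h\le h_0$ have a weight of at least

$$1-Q_3(\eta h_0)+\frac{11}{4\eta}\left[1-Q_4(\eta h_0)\right].$$

An interval $(h_a,h_b)$ has a weight of at most $M(h_b)[Q_3(\eta h_a)-Q_3(\eta h_b)]$. Divide the range above $h_0$ at $h=0.60$, 0.75, 0.80, 0.85 and 0.90, where $M$ is below 2.38, 3.78, 4.73, 6.34 and 9.68.

At 40 µK, the weights below and above $h_0$ are then bounded by 1.23 and 0.060 for design I, and by 1.09 and 0.32 for design II. At 22.5 µK, the corresponding pairs are 1.14 and $7\cdot10^{-4}$, and 1.13 and 0.013. These give the last two rows of Table I.

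Design I is 2.4 times faster than the transport of Ref. [13], and 2.2 times faster than any fixed-axis compensating-force protocol for the same atoms and window. Design II is about four times faster than Ref. [13], and it passes the limit (4) for arbitrary focus trajectories. Both designs are within a factor of 1.6 of the lower bound (5) for their cone angles.

The theorem does not include collisions, so its fractions are not directly comparable with the measured 85%. Evaporation is governed by the barrier height, which can be compared directly. With the cone open, the effective potential $U-mC-\mu B_0\varphi$ equals $-U_0$ at the focus. On the boundary of $D_c$ it is at least

$$-cU_0-m\Omega^2\left(\tfrac12\theta_0^2x_c^2+\theta_0x_c\rho_c+\rho_c^2\right)-0.521\,\mu B_0\beta^2.$$

The barrier in design I therefore exceeds $0.82U_0$.

If the focus offset alone supplies the minimal acceleration $4L/T^2$, the axial potential in units of $U_0$ is $-1/(1+\xi^2)-\epsilon\xi$, where $\xi=x/x_R$ and $\epsilon=4mLx_R/U_0T^2$. For $T=1.04$ s, its stationary points are $\xi=0.14$ and 1.55, and the barrier is only $0.31U_0$. Even for $T=2.5$ s it is $0.76U_0$.

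The field at the transported atoms stays in the 3.65–3.95 G interval chosen in Ref. [13] to suppress depolarization and resonant loss. Its direction at an atom turns at less than $10^3$ s⁻¹, compared with a Larmor frequency of $3\cdot10^7$ s⁻¹. The steps of $\sigma$ represent current ramps that are short compared with $\tau$ but long compared with the Larmor period.

The method requires more hardware than Ref. [13]:

- The position and direction of the beam must both be steered.
- The beam axis departs from the transport line by up to about $\theta_0L+1.6A/\Omega^2$ inside the apparatus. This is 36 mm for design I and 52 mm for design II.
- The coils must control three field components and five gradient components, and must cancel the ambient field.

Field curvature and other imperfections are neglected above. By the work formula used in the proof, an error $W(\mathbf r,t)$ in the potential increases $\delta$ by at most $2\sup|W|+\int\sup_{\mathbf r}|\partial_tW|\,dt$. For scale, in design I a misalignment of 1 mrad between the beam and the quadrupole gives $|W|\approx0.02U_0$. A displacement of 5 µm shifts the field by 0.02 G. Running lattices remain faster where a counter-propagating beam and sufficient power are available.

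In summary, a precessing beam allows the compensating magnetic force to act across the cloud, so that the resonance-free window restricts the acceleration through the diameter of the cloud rather than its length. In the collisionless model, with the laser power and field window of Ref. [13], this guarantees transport of at least 95% of a 40 µK thulium cloud over 38 cm in 1.04 s. For a 22.5 µK cloud, at least 98% arrives in 0.59 s, below the limit for a fixed beam axis.

## DATA AVAILABILITY

No data were generated. All numerical results follow from the formulas and parameters in the text.
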